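\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\cbf}{\mathbf c}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2.}}

\title[Classification of small non-radiative solutions]{A pointwise proof of the classification of small non-radiative solutions for energy-critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of a wave equation is non-radiative if its energy in the region $|x|>R+|t|$ tends to zero as $t\to\pm\infty$. Collot, Duyckaerts, Kenig and Merle proved that the small radial non-radiative solutions of energy-critical wave equations in dimension $N$ form a family with $\lfloor (N-1)/2\rfloor$ parameters. We give a short, self-contained proof of their theorem by integration along characteristics in weighted spaces of continuous functions. It uses no channel of energy estimate, radiation field or Strichartz estimate. It also covers the focusing power nonlinearity in even dimensions $N\geq 8$, which their theorem left out.
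\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Non-radiative solutions and channels of energy}

Let $N\geq3$, $\nu=\frac N2-1$ and $r=|x|$. We consider real radial solutions of the energy-critical equation
\begin{equation}\label{eq:u}
\pa_t^2u-\Delta u=r^{-\nu-2}g(r^\nu u),\qquad x\in\R^N.
\end{equation}
The nonlinearity $g$, and an exponent $\delta$ attached to it, are given by one of
\begin{align}
\label{eq:analytic} g(z)&=\sum_{k\geq2}\varphi_kz^k\quad\text{(an entire function)}, &\delta&=1,\\
\label{eq:power} g(z)&=|z|^\delta z, &\delta&=\frac4{N-2}.
\end{align}
In the second case the right-hand side of \eqref{eq:u} is $|u|^{\frac4{N-2}}u$. The first contains $k$-equivariant wave maps ($\nu=k$, $g(z)=k^2(z-\frac12\sin2z)$) and the radial Yang--Mills equation ($\nu=2$, $g(z)=-6z^2-2z^3$).

Write $\vec u=(u,\pa_tu)$. For $R>0$, let $\Hc_R$ be the Hilbert space of restrictions to $\{|x|>R\}$ of radial elements of $\dot H^1\times L^2$, with
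\[
\|(u_0,u_1)\|_{\Hc_R}^2=\int_{|x|>R}\big(|\nabla u_0|^2+u_1^2\big)\,dx.
\]
By a \emph{solution for $|x|>R+|t|$} we mean the restriction to this region of a radial function with $\vec u\in C(\R;\dot H^1\times L^2)$ which satisfies \eqref{eq:u} there in the sense of distributions. It is \emph{non-radiative} if
\[
\lim_{t\to\pm\infty}\|\vec u(t)\|_{\Hc_{R+|t|}}=0 .
\]

These solutions are the obstruction in the channel of energy method of Duyckaerts, Kenig and Merle \cite{DKM11}. Their study led to the radial soliton resolution in dimension $3$ \cite{DKM13}, in all odd dimensions \cite{DKM21,DKM23}, and in dimensions $4$ and $6$ \cite{DKMM,CDKM6}. Jendrej and Lawrie \cite{JL} proved the resolution for all $N\geq4$ by another method. The radial non-radiative free waves were determined in \cite{KLLS} for odd $N$ and in \cite{DKMM,LSW} for even $N$, by means of lower bounds for the exterior energy. For even $N$ these bounds hold for only one of the two components of the data \cite{CKS}, which makes the nonlinear problem much harder to treat with them.

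\subsection{Classification of non-radiative solutions}

For an integer $0\leq m\leq\nu$, set
\begin{equation}\label{eq:wm}
w_m=r^{-\nu}\sum_{0\leq i\leq m/2}\beta_i\,t^{m-2i}r^{2i},\qquad
4i(\nu-i)\beta_i=-(m-2i+2)(m-2i+1)\beta_{i-1},
\end{equation}
where the recursion is imposed for $1\leq i\leq m/2$, and $\beta_{\lfloor m/2\rfloor}=1$. All the $\beta_i$ are nonzero. The function $\phi_m=r^{-\nu}w_m$ is a free wave for $r>0$. Its data are $(r^{m-2\nu},0)$ if $m$ is even and $(0,r^{m-2\nu-1})$ if $m$ is odd, so they lie in $\Hc_R$ exactly when $m<\nu$. When $N$ is even, the borderline wave $\phi_\nu$ is called the \emph{resonance}.

For $\cbf=(c_m)_{0\leq m<\nu}\in\R^{\lfloor\frac{N-1}2\rfloor}$, let
\[
a_F[\cbf]=\sum_{m<\nu}c_m\phi_m,\qquad |\cbf|_R^2=\sum_{m<\nu}R^{2(m-\nu)}c_m^2 .
\]
Let $\Pi_R$ be the orthogonal projection of $\Hc_R$ onto the span of the $\vec\phi_m(0)$, $m<\nu$. Put $\kappa=\frac12$ if $N$ is odd and $\kappa=1$ if $N$ is even.

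\begin{theorem}[Small non-radiative solutions]\label{th:main}
Let $N\geq3$ and let $g$ be given by \eqref{eq:analytic} or \eqref{eq:power}. There are $\epsilon,\epsilon',C>0$ with the following properties for every $R>0$.
\begin{enumerate}
\item \emph{Existence.} If $|\cbf|_R\leq\epsilon$, then \eqref{eq:u} has exactly one non-radiative solution $a=a[\cbf]$ for $|x|>R+|t|$ such that
\begin{equation}\label{eq:data}
\Pi_R\vec a(0)=\vec a_F[\cbf](0),\qquad \|(1-\Pi_R)\vec a(0)\|_{\Hc_R}\leq C|\cbf|_R^{1+\delta}.
\end{equation}
For all $t\in\R$ and $\tilde R\geq R+|t|$, it satisfies
\begin{equation}\label{eq:decay}
\|\vec a(t)-\vec a_F[\cbf](t)\|_{\Hc_{\tilde R}}\leq C\big(R/\tilde R\big)^{\kappa}|\cbf|_R^{1+\delta}.
\end{equation}
\item \emph{Uniqueness.} Every non-radiative solution $u$ for $|x|>R+|t|$ with $\|\vec u(0)\|_{\Hc_R}\leq\epsilon'$ coincides in this region with $a[\cbf]$ for some $|\cbf|_R\leq\epsilon$.
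\end{enumerate}
\end{theorem}

\noindent\textbf{Comments.}

\emph{Previous results.} Theorem \ref{th:main} is due to Collot, Duyckaerts, Kenig and Merle \cite[Theorem 1.2]{CDKM} for \eqref{eq:analytic} with $N\geq4$, and for \eqref{eq:power} with $N$ odd or $N\in\{4,6\}$. We know of no other proof in that generality. The case \eqref{eq:power} with even $N\geq8$ is expected in \cite{CDKM} and appears to be new. Related works treat non-radial solutions \cite{LSWW,CL} and the equation linearised at solitons in high even dimensions \cite{CH}. The second theorem of \cite{CDKM}, on maximal extensions, is neither used nor reproved here.

\emph{The notion of solution.} Our definition asks for no space-time integrability, so the uniqueness statements apply to the exterior solutions of \cite{DKM21,CDKM}. Conversely, $a[\cbf]$ is given by Duhamel's formula with a source in $L^1L^2$ (Lemma \ref{lem:converse}), so it is a solution in their sense.

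\smallskip
\noindent\textbf{Novelties and sources.}
The proof in \cite{CDKM} builds on the linear channel of energy estimates and on radiation fields. It treats uniqueness separately for $N$ odd, $N\equiv0$ and $N\equiv2$ modulo $4$. In even dimensions it also needs higher regularity, a nonlinear correction of the resonance, modulation around a truncated approximate solution, and the extension theorem. We replace these by two facts.

The first is that the radial wave operator has a right inverse in weighted sup norms, whatever the parity of $N$ (Proposition \ref{pr:inverse}). It is the one-dimensional wave operator plus an inverse square potential. The potential is not small, but it becomes a small perturbation modulo polynomials in $t$ of high degree, and for a polynomial source one only has to solve ordinary differential equations. The second is an exact identity for the amplitude of the resonance as a function of $r$ (Lemma \ref{lem:moment}). Together they show that small non-radiative solutions decay faster than the scaling invariant rate. Existence and uniqueness then follow from a contraction estimate.

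Several ingredients are borrowed. From \cite{CDKM} we take the fixed point around $a_F$, the gain of decay by time differentiation, and the reasons why the resonance cannot be excited: a favourable sign for the focusing power (found there for $N=6$), the cancellation $\int_0^\pi\cos^3\nu\theta\,d\theta=0$, and the summability of the energy over dyadic annuli. Formula \eqref{eq:char} is used for non-radiative solutions in dimension $3$ by Shen \cite[Section 4.1]{Shen}. Comparing inverses on the two sides of a critical weight is classical in elliptic theory \cite{Kon,LM}, and the sequences of Section \ref{sec:uniqueness} are modelled on Tao's frequency envelopes \cite{Tao}. The only facts from the theory of PDE that we do not prove are Hardy's inequality and, for the linear wave equation, solvability in the energy space and finite speed of propagation.

\section{Notation and preliminaries}

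\subsection{Notation}

The scaling $u\mapsto R^\nu u(Rt,Rx)$ reduces Theorem \ref{th:main} to $R=1$, which we assume from now on. Implicit constants depend only on $N$, $g$ and the exponent $\lambda$ below, unless we say otherwise. For the unknown $w=r^\nu u$, equation \eqref{eq:u} reads
\begin{equation}\label{eq:w}
\Lc w=g(w),\qquad \Lc=r^2\pa_t^2-(r\pa_r)^2+\nu^2 .
\end{equation}
We have $\Lc=\Lc_0+\mu$, where
\[
\Lc_0w=r^{3/2}(\pa_t^2-\pa_r^2)(r^{1/2}w),\qquad \mu=\nu^2-\tfrac14\geq0 .
\]
Both nonlinearities satisfy
\begin{equation}\label{eq:g}
g(0)=0,\qquad |g'(z)|\lesssim|z|^\delta\quad\text{for }|z|\leq1 .
\end{equation}

The letter $D$ denotes either of the convex sets
\[
\Gamma=\{(t,r):r\geq1+|t|\}\ \subset\ \Omega=\{(t,r):r\geq1,\ |t|\leq r\}.
\]
If $(t,r)\in D$, then $(t\pm\tau,r+\tau)\in D$ for all $\tau\geq0$. Let $\nabla=(\pa_t,\pa_r)$. We denote by $X^\lambda(D)$ and $Y^\lambda(D)$ the Banach spaces of continuous, respectively $C^1$, functions on $D$ with norms
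\[
\|h\|_{X^\lambda}=\sup_Dr^{-\lambda}|h|,\qquad \|w\|_{Y^\lambda}=\sup_Dr^{-\lambda}\big(|w|+r|\nabla w|\big).
\]
Equations are understood in the sense of distributions in the interior of $D$.

A function $f$ on $\Gamma$ is extended to $\Omega$ by $\bar f(t,r)=f(t^*,r)$, where $t^*$ is the point of $[1-r,r-1]$ closest to $t$. This preserves the $X^\lambda$ norms, and $|t-t^*|\leq1$.

\subsection{Integration along characteristics}

If $\Lc_0w=h$, then $\psi=r^{1/2}w$ satisfies $(\pa_r\pm\pa_t)(\psi_r\mp\psi_t)=-r^{-3/2}h$. For $w\in C^1$, $h$ continuous and $L>0$, this gives
\begin{equation}\label{eq:transport}
(\psi_r\mp\psi_t)(t,r)=(\psi_r\mp\psi_t)(t\pm L,r+L)+\int_0^L\frac{h(t\pm\tau,r+\tau)}{(r+\tau)^{3/2}}\,d\tau .
\end{equation}
If $w\in Y^\lambda(D)$ and $h\in X^\lambda(D)$ with $\lambda<\frac12$, then $\nabla\psi=O(r^{\lambda-1/2})$ tends to zero, and so
\begin{equation}\label{eq:char}
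(\psi_r\mp\psi_t)(t,r)=\int_0^\infty\frac{h(t\pm\tau,r+\tau)}{(r+\tau)^{3/2}}\,d\tau\qquad\text{on }D.
\end{equation}
The right-hand side is continuous and bounded by $(\frac12-\lambda)^{-1}r^{\lambda-1/2}\|h\|_{X^\lambda}$.

\subsection{Pointwise bounds outside wave cones}

Set
\[
E_\rho(t)=\int_\rho^\infty\Big(w_t^2+w_r^2+\frac{\nu^2w^2}{r^2}\Big)r\,dr .
\]
By Hardy's inequality this is finite when $\vec u(t)\in\Hc_\rho$. Since $r^\nu u_r=w_r-\nu w/r$, we have $\int_\rho^\infty(u_t^2+u_r^2)r^{N-1}dr=E_\rho(t)+\nu w(t,\rho)^2$. Also $w(t,\rho)^2=-2\int_\rho^\infty ww_r\,dr$. Hence
\begin{equation}\label{eq:norms}
\nu\,w(t,\rho)^2\leq E_\rho(t)\approx\|\vec u(t)\|_{\Hc_\rho}^2 .
\end{equation}
In particular, for any $w\in Y^\lambda(\Gamma)$ with $\lambda<0$,
\begin{equation}\label{eq:Yenergy}
\|\vec u(t)\|_{\Hc_\rho}\lesssim\rho^\lambda\|w\|_{Y^\lambda},\qquad\rho\geq1+|t|.
\end{equation}

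\begin{lemma}\label{lem:pointwise}
Let $u$ be a non-radiative solution for $|x|>1+|t|$, with $\eta=\|\vec u(0)\|_{\Hc_1}$ small enough. Then $w\in Y^0(\Gamma)$, $|w|\lesssim\eta$, and $w\to0$ uniformly on $\Gamma$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The function $E(t)=E_{1+|t|}(t)$ is continuous and tends to $0$ as $t\to\pm\infty$. By \eqref{eq:norms}, $w$ is bounded and continuous on $\Gamma$, and so is $h=\Lc_0w=g(w)-\mu w$. As $\nabla\psi$ is continuous in $t$ with values in $L^2_{\rm loc}$, identity \eqref{eq:transport} holds for each $t$ and $L$ and almost every $r>1+|t|$. The first term on its right-hand side has norm $\lesssim E(t\pm L)^{1/2}$ in $L^2(dr)$, which tends to $0$ as $L\to\infty$. Thus \eqref{eq:char} holds, and it shows that $w\in Y^0(\Gamma)$.

Let $V(z)=\nu^2z^2-2\int_0^zg$, and fix $z_0>0$ such that $V(z)\approx z^2$ for $|z|\leq z_0$. We have the energy identity
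\[
\pa_t\big[r(w_t^2+w_r^2)+V(w)/r\big]=\pa_r[2rw_tw_r],
\]
which is justified by mollification since $\nabla w$ and $w_{tt}-w_{rr}$ are continuous. Integrate it over the part of $\Gamma$ between times $0$ and $t$. There is no flux at $r=\infty$, as $rw_tw_r=O(1/r)$. The outgoing flux through the cone has density $r(w_t\pm w_r)^2+V(w)/r$. So $E(t)\lesssim E(0)\lesssim\eta^2$ as long as $|w|\leq z_0$. By \eqref{eq:norms} and the continuity of $E$, this holds for all $t$ if $\eta$ is small. Hence $|w|\lesssim\eta$.

Finally, $w(t,r)^2\lesssim E(t)$ is small for large $|t|$, while for bounded $t$ we have $w(t,r)=w(0,r)+O(1/r)\to0$.
\end{proof}

\begin{lemma}\label{lem:converse}
If $w\in Y^{-\kappa}(\Gamma)$ solves \eqref{eq:w}, then $u=r^{-\nu}w$ is a non-radiative solution for $|x|>1+|t|$.
\end{lemma}

\begin{proof}
Let $f=r^{-\nu-2}g(w)$ on $\Gamma$ and $f=0$ elsewhere. Then $\|f(t)\|_{L^2(\R^N)}=O((1+|t|)^{-1-\kappa})$, so $f\in L^1L^2$. Extend $\vec u(0)\in\Hc_1$ to radial data in $\dot H^1\times L^2$. The linear wave equation with these data and source $f$ has a solution which is continuous with values in $\dot H^1\times L^2$. By finite speed of propagation it equals $u$ for $|x|>1+|t|$. It is non-radiative by \eqref{eq:Yenergy}.
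\end{proof}

\section{Existence of non-radiative solutions}

\subsection{The free wave equation}

On polynomials in $t$, the operator $\Lc$ acts by
\begin{equation}\label{eq:poly}
\Lc\sum_jb_j(r)t^j=\sum_j\Big[\nu^2b_j-(r\pa_r)^2b_j+(j+1)(j+2)r^2b_{j+2}\Big]t^j .
\end{equation}
The recursion in \eqref{eq:wm} therefore says that $\Lc w_m=0$. Note that $w_m$ is homogeneous of degree $m-\nu$ and lies in $Y^{m-\nu}(\Omega)$, and that $m-\nu\leq-\kappa$ when $m<\nu$.

\begin{lemma}\label{lem:kernel}
For $\lambda<\frac12$, the kernel of $\Lc$ in $Y^\lambda(D)$ is spanned by the $w_m$ with $0\leq m\leq\nu+\lambda$.
\end{lemma}

Since $2\nu\in\Z$, these indices satisfy $m\leq\nu$.

\begin{proof}
Let $w$ be in this kernel. For $\psi=r^{1/2}w$, formula \eqref{eq:char} becomes
\begin{equation}\label{eq:charfree}
(\psi_r\mp\psi_t)(t,r)=-\mu\int_0^\infty\frac{\psi(t\pm\tau,r+\tau)}{(r+\tau)^2}\,d\tau .
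\end{equation}
Differentiating in $t$ under the integral, we see that $\nabla\psi_t$ is continuous on $D$ and is $O(r^{\lambda-3/2})$. So $w_t$ is in the kernel of $\Lc$ in $Y^{\lambda-1}(D)$. By induction, $\pa_t^kw$ is in the kernel in $Y^{\lambda-k}(D)$ for every $k$.

Suppose that a solution of \eqref{eq:charfree} has $M=\sup_D r^\gamma|\psi|<\infty$ for some $\gamma>0$. Then $|\psi_r|\leq\frac{\mu M}{\gamma+1}r^{-\gamma-1}$, and integration from $r=\infty$ gives $M\leq\frac{\mu}{\gamma(\gamma+1)}M$. If $\gamma$ is large, this forces $M=0$. Consequently $\pa_t^kw=0$ for large $k$.

If $w\neq0$, we can thus write $w=\sum_{j\leq m}b_j(r)t^j$ with $b_m\not\equiv0$. The function $b_m=\pa_t^mw/m!$ is $O(r^{\lambda-m})$ and solves $(r\pa_r)^2b_m=\nu^2b_m$. Since $\lambda<\nu$, it is a multiple of $r^{-\nu}$, and $m\leq\nu+\lambda$. Subtracting a multiple of $w_m$ lowers the degree, and we conclude by induction.
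\end{proof}

\subsection{The inhomogeneous wave equation}

\begin{proposition}\label{pr:inverse}
Let $\lambda<\frac12$ with $2\lambda\notin\Z$. There is a bounded linear map $G_\lambda:X^\lambda(\Omega)\to Y^\lambda(\Omega)$ such that $\Lc G_\lambda h=h$ for all $h$.
\end{proposition}

\begin{proof}
\step1{A right inverse of $\Lc_0$}
Let $h\in X^\lambda(\Omega)$, and call $\alpha_\pm$ the right-hand sides of \eqref{eq:char}. We have
\[
(\pa_r+\pa_t)\alpha_+=-r^{-3/2}h=(\pa_r-\pa_t)\alpha_- .
\]
As $\Omega$ is convex, there is therefore $\psi\in C^1(\Omega)$ with $\psi_r\mp\psi_t=\alpha_\pm$. It satisfies $|\nabla\psi|\lesssim r^{\lambda-1/2}\|h\|_{X^\lambda}$. Normalise it by $\psi(0,1)=0$ if $\lambda>-\frac12$, and by $\psi(0,\infty)=0$ if $\lambda<-\frac12$. Integrating along $t=0$ and then in $t$, we get $|\psi|\lesssim r^{\lambda+1/2}\|h\|_{X^\lambda}$. So $Ih=r^{-1/2}\psi$ defines a bounded linear map $I:X^\lambda\to Y^\lambda$ with $\Lc_0Ih=h$.

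\step2{Polynomial sources}
Let $h=\sum_{j\leq k}h_j(r)t^j\in X^\lambda(\Omega)$. By equivalence of norms on polynomials of degree at most $k$ in $t/r\in[-1,1]$, the $h_j$ are continuous and $|h_j|\leq C_kr^{\lambda-j}\|h\|_{X^\lambda}$. Set $b_{k+1}=b_{k+2}=0$. For $j=k,\dots,0$ in turn, set $f_j=h_j-(j+1)(j+2)r^2b_{j+2}$ and
\[
b_j(r)=\frac1{2\nu}\int_r^\infty\Big(\frac r\rho\Big)^\nu f_j(\rho)\frac{d\rho}\rho+\frac1{2\nu}\int_{r_j}^r\Big(\frac\rho r\Big)^\nu f_j(\rho)\frac{d\rho}\rho .
\]
Here $r_j=1$ if $\lambda-j>-\nu$, and $r_j=\infty$ if $\lambda-j<-\nu$. Equality cannot occur because $2\lambda\notin\Z$, and the first integral converges because $\lambda<\nu$. By induction, $|b_j|+r|b_j'|\leq C_k'r^{\lambda-j}\|h\|_{X^\lambda}$ and $\nu^2b_j-(r\pa_r)^2b_j=f_j$. By \eqref{eq:poly}, the linear map $Q_kh=\sum b_jt^j$ satisfies
\[
\Lc Q_kh=h,\qquad\|Q_kh\|_{Y^\lambda}\leq C_k''\|h\|_{X^\lambda}.
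\]

\step3{General sources}
For $w\in Y^\lambda(\Omega)$, consider its Bernstein polynomial in $t\in[-r,r]$,
\[
B_kw(t,r)=\sum_{j=0}^k\binom kj\Big(\frac{r+t}{2r}\Big)^j\Big(\frac{r-t}{2r}\Big)^{k-j}w\Big(\frac{2j-k}kr,\,r\Big).
\]
This is the average of $w(\cdot,r)$ for a probability measure with mean $t$ and variance $(r^2-t^2)/k$. Hence $\|w-B_kw\|_{X^\lambda}\leq k^{-1/2}\|w\|_{Y^\lambda}$. The operator $A=I-\mu Q_kB_kI$ is bounded from $X^\lambda$ to $Y^\lambda$, and
\[
\Lc Ah=h+\mu(Ih-B_kIh).
\]
Fix $k$ so large that $\mu k^{-1/2}\|I\|\leq\frac12$. Then $\Lc A$ is invertible on $X^\lambda(\Omega)$, and we take $G_\lambda=A(\Lc A)^{-1}$.
\end{proof}

Let $\lambda<0$ and $w=r^\nu u\in Y^\lambda(\Gamma)$. Define $Pw=\sum_{m<\nu}c_mw_m$, where $\cbf$ is determined by $\Pi_1\vec u(0)=\vec a_F[\cbf](0)$. By \eqref{eq:Yenergy}, $P$ is bounded from $Y^\lambda(\Gamma)$ to $Y^{-\kappa}(\Gamma)$. It satisfies $Pw_m=w_m$ for $m<\nu$.

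\begin{corollary}\label{co:solve}
Let $\lambda<0$ with $2\lambda\notin\Z$, and let $\lambda'=\max(\lambda,-\kappa)$. For $h\in X^\lambda(\Gamma)$, the problem $\Lc w=h$, $Pw=0$ has a unique solution $w=S_\lambda h$ in $Y^{\lambda'}(\Gamma)$. The map $S_\lambda$ is linear, and $\|S_\lambda h\|_{Y^{\lambda'}}\lesssim\|h\|_{X^\lambda}$.
\end{corollary}

\begin{proof}
Take $S_\lambda h=(1-P)(G_\lambda\bar h)|_\Gamma$. By Lemma \ref{lem:kernel}, $P$ is the identity on the kernel of $\Lc$ in $Y^{\lambda'}(\Gamma)$, which gives uniqueness.
\end{proof}

\subsection{Construction of the nonlinear solutions}\label{sub:existence}

\begin{proof}[Proof of the existence statement in Theorem \ref{th:main}]
Fix $\lambda\in(-(1+\delta)\kappa,-\kappa)$ with $2\lambda\notin\Z$. Let $w_F=\sum_{m<\nu}c_mw_m$, so that $\|w_F\|_{Y^{-\kappa}}\approx|\cbf|_1$. Consider the closed ball of $Y^{-\kappa}(\Gamma)$ with centre $0$ and radius $2\|w_F\|_{Y^{-\kappa}}$. For small $|\cbf|_1$ and $w,\tilde w$ in this ball, \eqref{eq:g} gives
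\[
\|g(w)\|_{X^\lambda}\lesssim|\cbf|_1^{1+\delta},\qquad\|g(w)-g(\tilde w)\|_{X^\lambda}\lesssim|\cbf|_1^\delta\|w-\tilde w\|_{Y^{-\kappa}} .
\]
By Corollary \ref{co:solve}, $w\mapsto w_F+S_\lambda g(w)$ is then a contraction of the ball. Its fixed point satisfies
\[
\Lc w=g(w),\qquad Pw=w_F,\qquad\|w-w_F\|_{Y^{-\kappa}}\lesssim|\cbf|_1^{1+\delta}.
\]
By Lemma \ref{lem:converse}, $a=r^{-\nu}w$ is a non-radiative solution. Estimate \eqref{eq:Yenergy} for $w-w_F$ is \eqref{eq:decay}. Its case $t=0$, $\tilde R=1$ and the identity $Pw=w_F$ give \eqref{eq:data}.
\end{proof}

\section{The amplitude of the resonance in even dimensions}

In this section $N$ is even, so $\nu$ is a positive integer. Parametrise $\Omega$ by $r=e^s$, $t=e^s\cos\theta$, with $s\geq0$ and $0\leq\theta\leq\pi$. Then $\pa_s=t\pa_t+r\pa_r$ and $\pa_\theta=-r\sin\theta\,\pa_t$. It follows that $\pa_\theta^2=r^2\pa_t^2-(t\pa_t)^2$, and so
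\begin{equation}\label{eq:polar}
\Lc v=\pa_s(tv_t-rv_r)+v_{\theta\theta}+\nu^2v .
\end{equation}
Let $T=\cos\nu\theta=T_\nu(t/r)$, where $T_\nu$ is the Chebyshev polynomial. By \eqref{eq:polar}, $\Lc T=0$. By Lemma \ref{lem:kernel} and homogeneity, $T$ is a nonzero multiple of $w_\nu$. For $v\in C^1(\Omega)$, define
\[
J[v](r)=\frac1{\pi\nu}\int_0^\pi(tv_t-rv_r)(r\cos\theta,r)\cos\nu\theta\,d\theta .
\]

\begin{lemma}\label{lem:moment}
We have $J[T]=1$. If $v\in C^1(\Omega)$ and $\Lc v=h$ is continuous on $\Omega$, then $J[v]\in C^1([1,\infty))$ and
\[
r\frac d{dr}J[v]=\frac1{\pi\nu}\int_0^\pi h(r\cos\theta,r)\cos\nu\theta\,d\theta .
\]
\end{lemma}

\begin{proof}
With $\sigma=t/r$, we have $(t\pa_t-r\pa_r)T=2\sigma T_\nu'(\sigma)$. This is $2\nu T_\nu(\sigma)$ plus a polynomial of degree less than $\nu$ in $\cos\theta$, which is orthogonal to $\cos\nu\theta$. Hence $J[T]=1$. Next, \eqref{eq:polar} gives
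\[
h\cos\nu\theta=\pa_s\big[(tv_t-rv_r)\cos\nu\theta\big]+\pa_\theta\big[v_\theta\cos\nu\theta+\nu v\sin\nu\theta\big].
\]
Both brackets are continuous up to the boundary. The second vanishes at $\theta=0$ and $\theta=\pi$, because $v_\theta=-r\sin\theta\,v_t$ and $\nu\in\Z$. It remains to integrate in $\theta$.
\end{proof}

\section{Uniqueness of non-radiative solutions}\label{sec:uniqueness}

We return to an arbitrary dimension $N\geq3$.

\begin{proposition}[Gain of decay]\label{pr:decay}
Let $u$ be a non-radiative solution for $|x|>1+|t|$, with $\eta=\|\vec u(0)\|_{\Hc_1}$ small enough. Then $w=r^\nu u\in Y^{-1/4}(\Gamma)$.
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{th:main}, given Proposition \ref{pr:decay}]
Let $u$ and $\tilde u$ be non-radiative solutions whose data have norm at most $\epsilon_0$ in $\Hc_1$ and the same image under $\Pi_1$. If $\epsilon_0$ is small, then $w,\tilde w\in Y^{-1/4}(\Gamma)$, and $P(w-\tilde w)=0$. By Corollary \ref{co:solve}, \eqref{eq:g} and Lemma \ref{lem:pointwise},
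\[
\|w-\tilde w\|_{Y^{-1/4}}\lesssim\|g(w)-g(\tilde w)\|_{X^{-1/4}}\lesssim\epsilon_0^\delta\|w-\tilde w\|_{Y^{-1/4}} .
\]
So $u=\tilde u$ on $\Gamma$, once $\epsilon_0$ is fixed small enough.

Decrease $\epsilon$ so that \eqref{eq:data} and $|\cbf|_1\leq\epsilon$ imply $\|\vec a(0)\|_{\Hc_1}\leq\epsilon_0$. This gives the uniqueness in (i). For (ii), define $\cbf$ by $\vec a_F[\cbf](0)=\Pi_1\vec u(0)$, so that $|\cbf|_1\lesssim\epsilon'$. If $\epsilon'\leq\epsilon_0$ is small enough, then $|\cbf|_1\leq\epsilon$, and the above applies to $u$ and $a[\cbf]$.
\end{proof}

It remains to prove Proposition \ref{pr:decay}. Fix $u$ as in its statement. For integers $j\geq0$, let $\Omega_j=\Omega\cap\{2^j\leq r\leq2^{j+1}\}$ and
\[
W_j=\sup_{\Omega_j}|\bar w|,\qquad e_j=\eta\,2^{-j/4}+\sup_{k\geq0}2^{-|j-k|/4}W_k^{1+\delta},\qquad e_j^*=\sup_{k\geq j}e_k .
\]
By Lemma \ref{lem:pointwise}, $W_j$ and $e_j$ are $O(\eta)$ and tend to $0$. We set $T=0$ when $N$ is odd.

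\subsection{Approximation on dyadic regions}

\begin{lemma}\label{lem:approx}
There are an extension $v\in C^1(\Omega)$ of $w$, with $\Lc v=g(\bar w)$, and real numbers $\gamma_j$ such that
\begin{equation}\label{eq:approx}
|v-\gamma_jT|+r|\nabla(v-\gamma_jT)|\lesssim e_j\qquad\text{on }\Omega_j,\quad j\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=g(\bar w)$ and $G_\pm=G_{\pm1/4}$. By Lemma \ref{lem:kernel}, $w-G_+h$ is on $\Gamma$ a combination of the $w_m$, $m\leq\nu$. Its coefficients are $O(\eta)$, because its norm in $X^{1/4}(\Gamma)$ is. Define $v$ on $\Omega$ as $G_+h$ plus this combination.

Fix $j$. With a continuous cut-off in $r$, write $h=h_-+h_+$, where $|h_\pm|\leq|h|$, $h_-$ is supported in $r\leq2^{j+1}$, and $h_+$ in $r\geq2^j$. Since $|h|\lesssim W_k^{1+\delta}$ on $\Omega_k$,
\[
\|h_-\|_{X^{-1/4}}\lesssim2^{j/4}e_j,\qquad\|h_+\|_{X^{1/4}}\lesssim2^{-j/4}e_j .
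\]
The function $G_+h_--G_-h_-$ is in the kernel of $\Lc$ in $Y^{1/4}(\Omega)$, with norm $O(2^{j/4}e_j)$. As $\eta\leq2^{j/4}e_j$, Lemma \ref{lem:kernel} gives
\[
v=G_-h_-+G_+h_++\sum_{m\leq\nu}\alpha_mw_m,\qquad|\alpha_m|\lesssim2^{j/4}e_j .
\]
On $\Omega_j$, the first two terms and their gradients multiplied by $r$ are $O(e_j)$. The same is true of the terms with $m<\nu$, for which $w_m\in Y^{-1/2}(\Omega)$. The term $m=\nu$ occurs only for even $N$, and is a multiple $\gamma_jT$ of $T$.
\end{proof}

\subsection{Control of the resonance}

\begin{lemma}\label{lem:resonance}
If $\eta$ is small enough, then $W_j\lesssim e_j^*$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For odd $N$ this is contained in \eqref{eq:approx}. Let $N$ be even.

\step1{Reduction to a scalar equation}
Let $y=J[v]$. By Lemma \ref{lem:moment},
\begin{equation}\label{eq:ode}
ry'(r)=\frac1{\pi\nu}\int_0^\pi g\big(\bar w(r\cos\theta,r)\big)\cos\nu\theta\,d\theta .
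\end{equation}
Since $J[T]=1$, \eqref{eq:approx} gives $|y-\gamma_j|\lesssim e_j$ on $[2^j,2^{j+1}]$. Define $d_j\geq0$ by
\[
d_j^2=\int_{2^j}^{2^{j+1}}(w^2+r^2w_t^2)(0,r)\,\frac{dr}r,\qquad\text{so that}\qquad\sum_jd_j^2\lesssim E_1(0)\lesssim\eta^2 .
\]
At $t=0$ we have $v=w$ and $T^2+r^2(\pa_tT)^2=T_\nu(0)^2+T_\nu'(0)^2\geq1$. So \eqref{eq:approx} gives $|\gamma_j|\lesssim d_j+e_j\lesssim\eta$. On $\Omega_j$ we have $\bar w(t,r)=v(t^*,r)$ and $|\gamma_j||T(t^*,r)-T(t,r)|\lesssim\eta2^{-j}\leq e_j$. Altogether,
\begin{equation}\label{eq:profile}
|\bar w-yT|\lesssim e_j\quad\text{and}\quad|y|+W_j\lesssim d_j+e_j\qquad\text{on }\Omega_j .
\end{equation}
In particular $y(r)\to0$ as $r\to\infty$. By the first inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
y_j^*:=\sup_{r\geq2^j}|y(r)|\lesssim e_j^* .
\end{equation}

\step2{The power nonlinearity}
Assume \eqref{eq:power} and $y_j^*>0$. The supremum is attained at some $\rho\in[2^k,2^{k+1}]$ with $k\geq j$, and $y(\rho)y'(\rho)\leq0$. Let $f(\theta)=\bar w(\rho\cos\theta,\rho)/y(\rho)$. Dividing \eqref{eq:ode} by $|y(\rho)|^\delta y(\rho)$, we get
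\[
\int_0^\pi|f|^\delta f\,\cos\nu\theta\,d\theta\leq0 .
\]
This integral is continuous in $f$ for the sup norm, and it is positive at $f=\cos\nu\theta$. Hence $\sup_\theta|f-\cos\nu\theta|\geq c$, for a constant $c>0$ depending only on $N$. By \eqref{eq:profile}, $|y(\rho)|\lesssim e_k$, which proves \eqref{eq:goal}.

\step3{Analytic nonlinearities}
Assume \eqref{eq:analytic}, so that $\delta=1$. The definition of $e_j$ and \eqref{eq:profile} give
\[
e_j\lesssim\eta2^{-j/4}+\sum_k2^{-|j-k|/4}(d_k^2+\eta e_k).
\]
This has the form $e\leq b+Ke$, where $\|b\|_{\ell^1}\lesssim\eta$ and $K$ is a matrix with nonnegative entries, of norm $O(\eta)$ on both $\ell^1$ and $\ell^\infty$. As $e$ is bounded, iteration gives $e\leq\sum_{n\geq0}K^nb$. Hence $\sum_je_j\lesssim\eta$.

By \eqref{eq:profile}, on $\Omega_k$ we have
\[
g(\bar w)=\varphi_2\,y^2\cos^2\nu\theta+O\big(|y|^3+|y|e_k+e_k^2\big).
\]
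The first term does not contribute to \eqref{eq:ode}, since $\int_0^\pi\cos^3\nu\theta\,d\theta=0$. Using $y^2\lesssim d_k^2+e_k$, we obtain
\[
|ry'|\lesssim(|y|+e_k)(d_k^2+e_k)\qquad\text{on }[2^k,2^{k+1}].
\]
Integration from $r=\infty$ gives
\[
y_j^*\lesssim(y_j^*+e_j^*)\sum_{k\geq j}(d_k^2+e_k)\lesssim\eta\,(y_j^*+e_j^*),
\]
and \eqref{eq:goal} follows for small $\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:decay}}

Let $M_j=\sup_{k\geq0}2^{-(j-k)_+/4}W_k$, which is finite. For $l\geq j$ we have $|l-k|\geq(j-k)_+$. So Lemma \ref{lem:resonance} and the bound $W_k\lesssim\eta$ give
\[
W_j\lesssim e_j^*\lesssim\eta2^{-j/4}+\eta^\delta M_j .
\]
Fix $n\geq0$, multiply by $2^{-(n-j)_+/4}$, and take the supremum over $j$. Since $(n-j)_++j\geq n$ and $(n-j)_++(j-k)_+\geq(n-k)_+$, we find
\[
M_n\lesssim\eta2^{-n/4}+\eta^\delta M_n .
\]
For small $\eta$ this gives $W_n\leq M_n\lesssim\eta2^{-n/4}$, so $w\in X^{-1/4}(\Gamma)$. Formula \eqref{eq:char} with $h=g(w)-\mu w$ then shows that $w\in Y^{-1/4}(\Gamma)$. This proves Proposition \ref{pr:decay}, and with it Theorem \ref{th:main}.\qed

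\end{document}
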